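\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbf T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathsf C}
\newcommand{\DD}{\mathsf D}
\newcommand{\GG}{\mathsf G}
\newcommand{\HH}{\mathsf H}
\newcommand{\JJ}{\mathsf J}
\newcommand{\MM}{\mathsf M}
\newcommand{\Zc}{\mathsf Z^{\mathsf{cap}}}
\newcommand{\pp}{\mathsf p}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Stationary descendents on local curves]{Stationary descendents on local curves:\\ A closed formula}
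\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed formula is proven for all stationary descendents in the stable pairs theory of local curves. The action of $\tau_k(\pp)$ on Fock space is written as a sum over lattice paths, finite in each degree. Every term is a monomial in the Nakajima operators times an explicit product of factors $(-q)^n/(1-(-q)^n)$. The same paths evaluate the capped 1-leg descendent vertex for all insertions and all relative conditions, equivariantly for the full 3-torus. The calculation of $\Zc_{d,(d)}(\tau_d(\pp))$ by Pandharipande and Pixton is recovered as a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Local curves}
Let $N$ be the total space of a sum of two line bundles on a nonsingular projective curve $C$. Let $T=(\C^*)^2$ scale the summands with tangent weights $-s_1,-s_2$. We study stable pairs of degree $d$ on $N$, relative to finitely many fibers, in the conventions of Pandharipande and Pixton \cite{stat}. Throughout,
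$$\K=\Q(s_1,s_2),\qquad \hbar=s_1+s_2,\qquad \kappa=-s_1s_2,$$
$$z=-q,\qquad \nu_n=\frac{z^n}{1-z^n},\qquad \gamma_n=\frac{1+z^n}{1-z^n}\,.$$

A relative condition along a fiber is a vector in
$$\cF_d=H_T^*(\mathrm{Hilb}(\C^2,d))\otimes\K\,.$$
The sum $\cF=\bigoplus_d\cF_d$ is the Fock space of the Nakajima operators $\alpha_k$, with $[\alpha_k,\alpha_l]=k\delta_{k+l,0}$ and vacuum $v_\emptyset$. The Nakajima basis and the intersection pairing are
$$\CC_\eta=\frac1{\mathfrak z(\eta)}\prod_i\alpha_{-\eta_i}v_\emptyset,\qquad
\langle\CC_\mu,\CC_\eta\rangle=\frac{(-1)^{|\eta|-\ell(\eta)}}{(s_1s_2)^{\ell(\eta)}\mathfrak z(\eta)}\,\delta_{\mu,\eta},$$
where $\mathfrak z(\eta)=|\mathrm{Aut}(\eta)|\prod_i\eta_i$. The unit class is $\mathbf 1_d=\CC_{(1^d)}$. We will use the rescaled operators
$$a_k=-\alpha_k,\qquad a_{-k}=s_1s_2\,\alpha_{-k},\qquad [a_k,a_{-k}]=k\kappa\qquad(k>0).$$

\subsection{Descendents}
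The descendent $\tau_k(\gamma)$ of a class $\gamma\in H^*(C)$ is the push-forward of $\gamma\cdot\mathrm{ch}_{k+2}(\mathbb F)$ to the moduli space, where $\mathbb F$ is the universal sheaf. It is \emph{stationary} when $\gamma$ is the point class $\pp$. Partition functions $\mathsf Z$ are generating series of virtual integrals, with $q$ recording the Euler characteristic.

The \emph{cap} is $\C^2\times\PP^1$ relative to the fiber over $\infty$. The \emph{tube} is $\C^2\times\PP^1$ relative to the fibers over $0$ and $\infty$. Define a self-adjoint operator $\DD_k$ on $\cF[[q]]$ by
$$\mathsf Z^{\mathsf{tube}}_{d,\mu,\eta}(\tau_k(\pp))^T=q^d\,\langle\DD_k\CC_\mu,\CC_\eta\rangle .$$
By the degeneration formula, inserting $\tau_k(\pp)$ on any relative local curve has the same effect as applying $\DD_k$ to one of the relative conditions. Absolute geometries are obtained by attaching a cap. Since the theory without insertions is solved in \cite{lcdt,mpt}, the stationary theory of all local curves amounts to the operators $\DD_k$.

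In \cite{stat}, the stationary theory is determined by a recursive algorithm. The input, and the central calculation of that paper, is
\begin{equation}\label{old}
\Zc_{d,(d)}(\tau_d(\pp))^T=\frac{q^d}{d!}\cdot\frac{s_1+s_2}{2s_1s_2}\,\sum_{n=1}^d\gamma_n\,.
\end{equation}
Products of descendents of total index $d$ are also evaluated there, again for the relative condition $(d)$. We give a closed formula with no restriction on the descendents or on the relative conditions.

\subsection{Paths}\label{paths}
A \emph{path} $\Gamma$ of length $m$ consists of integer \emph{heights}
$$n_0=0,\ n_1,\ \ldots,\ n_{m-1},\ n_m=0,$$
not all zero, and nonnegative integer \emph{times} $j_1,\ldots,j_m$. The $t$th step goes from $n_{t-1}$ to $n_t$ and has time $j_t$. For $0<t<m$, we call $t$ an \emph{ascent} if $j_t<j_{t+1}$. We require $t$ to be an ascent if $n_t<0$, and not to be an ascent if $n_t>0$.

Among the $t$ with $0<t<m$ and $n_t=0$, let $B$ be the number of ascents and $A$ the number of the others. The \emph{weight} of $\Gamma$ is
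$$\wt(\Gamma)=(-1)^{\#\{\text{ascents of }\Gamma\}}\,\frac{A!\,B!}{(A+B+1)!}\,.$$
To the $t$th step we attach
$$a_{n_{t-1}-n_t}\quad\text{if }n_t\neq n_{t-1},\qquad\qquad \hbar n_t-j_ts_3\quad\text{if }n_t=n_{t-1},$$
where $s_3$ is a further variable. Let $\mathsf A(\Gamma)$ be the product of these $m$ factors with larger times placed to the left. Factors of equal time keep the order of the path.

For $c\geq1$, the \emph{flux} of $\Gamma$ at $c$ is
$$\phi_c=\sum_{t:\ j_t\geq c}(n_t-n_{t-1}).$$
Let $l$ be the largest time. The path is \emph{connected} if $\phi_1,\ldots,\phi_l$ are all positive. It is \emph{reduced} if it is connected and each of the times $0,1,\ldots,l$ occurs.

\subsection{Stationary theory}
Our first result computes all the stationary operators.

\begin{thm}\label{main}
For every $k\geq0$,
$$\DD_k=\frac1{\kappa\,(k+1)!}\sum_\Gamma\wt(\Gamma)\;\nu_{\phi_1}\cdots\nu_{\phi_l}\;\mathsf A(\Gamma)\big|_{s_3=0}\,,$$
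where the sum is over reduced paths of length $k+2$. Only finitely many paths contribute on $\cF_d$, and their fluxes are at most $d$.
\end{thm}

For example, let $k=1$ and $n>0$. The heights $(0,n,n,0)$ admit the reduced times
$$(0,0,0),\quad(1,0,0),\quad(1,1,0),\quad(2,1,0),$$
and the heights $(0,-n,-n,0)$ admit only $(0,1,2)$. These five paths contribute
$$\frac{\hbar n}{2\kappa}\,(1+2\nu_n+\nu_n^2-\nu_n^2)\,a_{-n}a_n=\frac{\hbar n}2\,\gamma_n\,\alpha_{-n}\alpha_n\,,$$
which is the $q$-dependent term of the operator found by Okounkov and Pandharipande in the quantum cohomology of the Hilbert scheme \cite{hilb}.

\subsection{The equivariant cap}
The torus $\T=T\times\C^*$ acts on the cap. The last factor rotates $\PP^1$ with tangent weight $-s_3$ at $0$. The $\T$-equivariant series with insertions $\tau_k([0])$ form the \emph{capped 1-leg descendent vertex}.

A \emph{configuration} $\Gamma$ of type $(k_1,\ldots,k_m)$ is a list of paths $\Gamma_i$ of lengths $k_i+2$, some of which are \emph{marked}. A marked path may not use the time $0$. Let
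$$\wt(\Gamma)=(-1)^{\#\{\text{marked paths}\}}\prod_i\wt(\Gamma_i).$$
Concatenate first the unmarked and then the marked paths, each in the order of the list. The operator $\mathsf A(\Gamma)$, the fluxes, and the terms connected and reduced are defined for the resulting sequence of steps as in Section \ref{paths}.

\begin{thm}\label{cap}
For all $k_1,\ldots,k_m\geq0$ and every partition $\eta$ of $d$,
$$\Zc_{d,\eta}\Big(\prod_{i=1}^m\tau_{k_i}([0])\Big)^{\T}
=\frac{q^d}{\kappa^m\prod_i(k_i+1)!}\sum_\Gamma\wt(\Gamma)\,z^{\phi_1+\cdots+\phi_l}\,
\big\langle\mathsf A(\Gamma)\mathbf 1_d,\CC_\eta\big\rangle,$$
where the sum is over connected configurations of type $(k_1,\ldots,k_m)$.
\end{thm}

The right side also has a finite form. Every connected configuration arises from a unique reduced one by replacing each time $c$ with $\delta_1+\cdots+\delta_c$, for positive integers $\delta_1,\ldots,\delta_l$. The power of $z$ becomes $\sum\delta_c\phi_c$, and $\mathsf A(\Gamma)$ is polynomial in the $\delta_c$. Each of the finitely many reduced configurations that contribute therefore yields a polynomial in $s_3,\nu_1,\ldots,\nu_d$, obtained by differentiating geometric series.

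Since $1=([\infty]-[0])/s_3$, two copies of Theorem \ref{cap} glue to give the non-stationary descendents of $\C^2\times\PP^1$ as well. The capped 1-leg descendent vertex is also the input from which the descendent theory of toric 3-folds is reconstructed in \cite{toric}.

\subsection{One-point series}
Modulo $s_1s_2$, the paths can be summed. We obtain an extension of \eqref{old} to every index $k$.

\begin{thm}\label{product}
The series $s_1s_2\,q^{-d}\,\Zc_{d,(d)}(\tau_k(\pp))^T$ is a symmetric polynomial in $s_1,s_2$, homogeneous of degree $k+1-d$. Modulo $s_1s_2$,
$$\sum_{k\geq0}\frac{(k+1)!}{u^{k+1}}\cdot\frac{s_1s_2}{q^d}\,\Zc_{d,(d)}(\tau_k(\pp))^T
\equiv\sum_{m=0}^d\ \prod_{\substack{m-d\leq i\leq m\\ i\neq0}}\frac1{(1-z^i)u-i\hbar}\,.$$
\end{thm}

For $k\leq d$ the congruence loses nothing, by degree. The next series is the first to involve $s_1s_2$.

\begin{thm}\label{next}
With $a,b$ running over positive integers,
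\begin{multline*}
\Zc_{d,(d)}(\tau_{d+1}(\pp))^T=\frac{q^d}{4\,(d+1)!\,s_1s_2}\Bigg[\frac{d(d+1)^2}{12}(s_1^2+s_2^2)\\
+(s_1+s_2)^2\Bigg(\sum_{a\leq b\leq d}b\,\gamma_a\gamma_b+\sum_{a+b\leq d}\frac{d+1-a-b}2\,\gamma_a\gamma_b\Bigg)\Bigg].
\end{multline*}
\end{thm}

In Section \ref{trees}, we also show that the normally ordered form of $\kappa\DD_k$ has nonnegative coefficients modulo $\kappa$. We do not know whether positivity holds to all orders in $\kappa$.

\subsection{Earlier work}
The rationality of the cap series and the form of their denominators are due to Pandharipande and Pixton \cite{rat}. Smirnov \cite{Sm} proved rationality of the $K$-theoretic capped vertex by passing to sheaves of higher rank. With that method, Ayers and Smirnov \cite{AS} found a closed formula for the insertion of a single exterior power of the tautological bundle. Descendents have also been described implicitly, through the roots of Bethe equations, by Aganagic and Okounkov \cite{AO} and by Schimpf \cite{Sch}. Theorems \ref{main} and \ref{cap} cover all insertions, and require neither solving equations nor inverting operators.

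At $q=0$, only paths with all times $0$ remain, and Theorem \ref{main} becomes the logarithm of a formula of Nazarov and Sklyanin \cite{NS}. We use their result in the proof. For recent formulas for the classical operators, see \cite{LS,Moz}.

Several ideas in the proof come from elsewhere. The bimodule of Section \ref{shuffle} is a rational version of the one used by Feigin, Jimbo, Miwa, and Mukhin \cite{FJMM}, who obtained the first Hamiltonian of a Bethe ansatz from a quotient by twisted commutators. Representing relative conditions by rational descendents is the idea of \cite{AO}. Miura operators enter the cohomology of moduli of framed sheaves in \cite{MO,SV}. Their triangular decomposition is related to the shuffle algebra in \cite{NW}, and Lax operators on tensor powers of Fock space are studied in \cite{Mi}. The step which produces a closed formula here is Proposition \ref{traces}: the $q$-dependent operators are obtained from classical operators on a large tensor power of $\cF$ by composing the tensor factors in order.

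\section{Miura operators}\label{miura}

\subsection{Classical multiplication}
A box of a partition $\mu$ is a pair $i=(a,b)$ with $a,b\geq0$. Its weight is $c_i=as_1+bs_2$. Let $\JJ_\mu\in\cF$ be the class of the corresponding $T$-fixed point, and let $v|_\mu$ be the restriction of $v$ to that point. The power sums $\fp_m=\sum_ix_i^m$, $m\geq0$, act on $\cF$ by $\fp_m\JJ_\mu=\fp_m(c)\JJ_\mu$. We recall three standard facts, see \cite{hilb} with $t_i=-s_i$.
\begin{enumerate}
\item[(i)] The operator $\fp_1$ equals
$$\MM_0=\frac1{2\kappa}\sum_{k,l>0}(a_{-k}a_{-l}a_{k+l}+a_{-k-l}a_ka_l)+\frac\hbar\kappa\sum_{k>0}\frac{k-1}2\,a_{-k}a_k\,.$$
\item[(ii)] Up to a scalar, $\JJ_\mu$ is the Jack function with parameter $-s_1/s_2$ in the power sums $-a_{-k}/s_2$.
\item[(iii)] The vector $a_{-1}\JJ_\mu$ is a combination of the $\JJ_\lambda$ with $\lambda$ obtained from $\mu$ by adding a box.
\end{enumerate}

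The descendent $\tau_k$ corresponds to the linear combination $\ft_k$ of power sums defined by
$$\sum_{k\geq0}\ft_k\,t^{k+2}=\frac{(1-e^{ts_1})(1-e^{ts_2})}{s_1s_2}\sum_ie^{tx_i},$$
see \cite[Section 1.2]{stat}. Let
$$\zeta(x)=\frac{(x+s_1)(x+s_2)}{x(x+\hbar)}=\zeta(-\hbar-x).$$
Expanding the logarithm gives
\begin{equation}\label{logzeta}
-\log\prod_i\zeta(x_i-u)=\kappa\sum_{k\geq0}(k+1)!\,\ft_k\,u^{-k-2}.
\end{equation}

\subsection{Path expansion}
Fix $r\geq0$ and scalars $u_0,\ldots,u_r$. On $\cF^{\otimes(r+1)}$, with factors numbered $0,\ldots,r$, let $a_k^{(j)}$ act on the factor $j$, and set $a_0^{(j)}=u_j$. We use matrices indexed by $\Z$, viewed as operators on the basis $w^n$. Let $\partial=w\frac d{dw}$, let $\Pi$ be the projection to $n\geq0$, and let
$$J_j=\sum_{k\in\Z}a_k^{(j)}w^k,\qquad\Lambda_j=\hbar\partial+J_j,\qquad\cL_j=u-\Lambda_j\,.$$
Thus $(\Lambda_j)_{mn}=a^{(j)}_{m-n}+\hbar n\delta_{mn}$. For an interval $[i,i']\subset[0,r]$, define a series in $u^{-1}$ by
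$$\GG^{[i,i']}=u^{i'-i+1}\Big((\Pi\,\cL_i\cL_{i+1}\cdots\cL_{i'}\Pi)^{-1}\Big)_{00}\,,$$
with the inverse taken on the image of $\Pi$. Define operators $\HH_k^{[i,i']}$ by
$$\log\GG^{[i,i']}+\sum_{j=i}^{i'}\log\Big(1-\frac{u_j}u\Big)=\kappa\sum_{k\geq0}(k+1)!\,\HH_k^{[i,i']}u^{-k-2}.$$
For the empty interval, $\HH_k=0$.

The theorem of Nazarov and Sklyanin \cite[Theorem 2]{NS}, rescaled according to (ii), states that for a single factor with $u_0=0$,
$$\GG^{[0,0]}\JJ_\mu=\prod_{i\in\mu}\zeta(c_i-u)^{-1}\,\JJ_\mu\,.$$
After shifting $u$ and applying \eqref{logzeta}, we find
\begin{equation}\label{onesite}
\HH_k^{[j,j]}\JJ_\mu=\ft_k(c+u_j)\,\JJ_\mu\,.
\end{equation}

An operator on $\cF^{\otimes(r+1)}$ is a sum of components which are homogeneous in each factor. For $1\leq c\leq r$, the \emph{flux} $\phi_c$ of a component is its total degree in the factors $j\geq c$. We call an operator \emph{triangular} if all its fluxes are nonnegative. On triangular operators, passing to the part with $\phi_c=0$ is multiplicative.

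\begin{lem}\label{expand}
We have
$$\HH_k^{[i,i']}=\frac1{\kappa\,(k+1)!}\sum_\Gamma\wt(\Gamma)\,(\Lambda_{j_1})_{n_0n_1}\cdots(\Lambda_{j_{k+2}})_{n_{k+1}n_{k+2}},$$
summed over paths of length $k+2$ with times in $[i,i']$. The sum is finite on each vector, and every term is triangular. For $i\leq c\leq i'$, the part with $\phi_c=0$ is $\HH_k^{[i,c-1]}+\HH_k^{[c,i']}$.
\end{lem}

\begin{proof}
Write $u^{-(i'-i+1)}\cL_i\cdots\cL_{i'}=1-\mathsf E$, so
$$\mathsf E=\sum_{m\geq1}(-1)^{m-1}u^{-m}\sum_{j_1<\cdots<j_m}\Lambda_{j_1}\cdots\Lambda_{j_m}\,.$$
The factors in each product act on different copies of $\cF$, so each entry of $\mathsf E$ is a finite sum on a given vector. The entry $\mathsf E_{mn}$ lowers the degree by $m-n$, so the same is true for the powers of $\Pi\mathsf E\Pi$.

Expand $\GG=\sum_p((\Pi\mathsf E\Pi)^p)_{00}$ as a sum over sequences of heights and times. Two consecutive steps either lie in different copies of $\mathsf E$ or in the same copy. The coefficient of a sequence of length $m$ is therefore $u^{-m}$ times
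\begin{equation}\label{coef}
\prod_{0<t<m}\big([n_t\geq0]-[j_t<j_{t+1}]\big),
\end{equation}
where a bracket is $1$ if the condition holds and $0$ otherwise. In
$$\log\GG=\int_0^1\sum_{p\geq1}(-\theta)^{p-1}(\GG-1)^p\,d\theta,$$
each factor of \eqref{coef} with $n_t=0$ acquires the additional summand $-\theta$. The product vanishes unless the conditions on ascents in Section \ref{paths} hold. If they hold, the integral is $\wt(\Gamma)$, since
$$\int_0^1(1-\theta)^A\theta^Bd\theta=\frac{A!\,B!}{(A+B+1)!}\,.$$
The sequences with all heights $0$ sum to $-\sum_j\log(1-u_j/u)$, as is seen by setting $a_k=0$ for $k\neq0$. The formula follows.

The flux of a term is the flux of the path. By summation by parts, $\phi_c$ is the sum of $|n_t|$ over those $t$ for which exactly one of $j_t,j_{t+1}$ is at least $c$. Hence $\phi_c\geq0$. If $\phi_c=0$, all these $n_t$ vanish, and \eqref{coef} is zero if one of these $t$ is an ascent. The part of $\GG^{[i,i']}$ with $\phi_c=0$ is thus $\GG^{[c,i']}\GG^{[i,c-1]}$. The two factors commute, and we take logarithms.
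\end{proof}

\subsection{The Lax equation}
Let $|\cdot|^{(j)}$ be the degree operator of the factor $j$, and let
\begin{equation}\label{bigM}
\MM^{[0,r]}=\sum_j\Big(\MM_0^{(j)}+u_j|\cdot|^{(j)}\Big)+\frac\hbar\kappa\sum_{i<j}\sum_{k>0}k\,a_{-k}^{(j)}a_k^{(i)}.
\end{equation}

\begin{lem}\label{lax}
The operators $\HH_k^{[0,r]}$ commute with $\MM^{[0,r]}$.
\end{lem}

\begin{proof}
For a series $f(w)$, let $f'=w\frac{df}{dw}$, and let $f_+$ and $f_-$ be the parts with positive and negative exponents. Set
$$K=\frac\hbar2\partial(\partial+1)-u\partial,\qquad V_j=\sum_{i\leq j}J'_{i,+}-\sum_{i>j}J'_{i,-}\qquad(-1\leq j\leq r).$$
The Heisenberg relations give
\begin{equation}\label{motion}
[J_j,\MM^{[0,r]}]={:}J_jJ_j'{:}-\frac\hbar2(J_j''+J_j')+\hbar V_j',
\end{equation}
where the colons denote normal ordering. We claim
\begin{equation}\label{laxeq}
[\cL_j,\MM^{[0,r]}]=\cL_j(K+V_j)-(K+V_{j-1})\cL_j\,.
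\end{equation}
The factor $j$ enters $V_j$ only through annihilation operators, and enters $V_{j-1}$ only through creation operators. The right side of \eqref{laxeq} is therefore normally ordered, and may be computed as if all the $a_k^{(i)}$ commuted. We then have
\begin{gather*}
[\cL_j,K]=-J_j'\cL_j-J_jJ_j'+\frac\hbar2(J_j''+J_j'),\\
[\cL_j,V_j]=-\hbar V_j',\qquad(V_j-V_{j-1})\cL_j=J_j'\cL_j\,.
\end{gather*}
The sum is the negative of \eqref{motion}, which proves \eqref{laxeq}.

Let $\cL=\cL_0\cdots\cL_r$. The products $\cL_0\cdots\cL_j(K+V_j)\cL_{j+1}\cdots\cL_r$ are normally ordered, so their entries are well defined. By the Leibniz rule,
$$[\cL,\MM^{[0,r]}]=\cL(K+V_r)-(K+V_{-1})\cL\,.$$
The matrix $K+V_r$ is lower triangular and $K+V_{-1}$ is upper triangular. Hence the equation persists when all matrices are truncated to nonnegative indices. The inverse $\mathcal G$ of $\Pi\cL\Pi$ then satisfies
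$$[\mathcal G,\MM^{[0,r]}]=\mathcal G(K+V_{-1})-(K+V_r)\mathcal G\,.$$
After truncation, column $0$ of $K+V_{-1}$ and row $0$ of $K+V_r$ vanish. So $\mathcal G_{00}$ commutes with $\MM^{[0,r]}$.
\end{proof}

\section{The shuffle bimodule}\label{shuffle}

\subsection{Shuffle algebra}
Let $\mathcal V$ be the direct sum over $d\geq0$ of the spaces of symmetric rational functions of $x_1,\ldots,x_d$ over $\K$. We write $|f|$ for the number of variables. The product
$$f*g=\sum_{I\sqcup J}f(x_I)\,g(x_J)\prod_{i\in I,\ j\in J}\zeta(x_j-x_i)$$
is associative. Its unit $\mathbf e$ is the function $1$ of no variables. Multiplication by $\fp_m$ is a derivation. Let $\cS\subset\mathcal V$ be the subalgebra generated by the polynomials in one variable, and let $\cS_+$ be its part of positive degree. The $\fp_m$ preserve $\cS$.

Let $\ell_i=x_{i+1}-x_i-\hbar$. For a polynomial $\varphi(x_1,\ldots,x_k)$, set
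$$\{\varphi\}_k=\Big(\frac{s_1s_2}\hbar\Big)^k\sum_{\sigma\in S_k}\sigma\Bigg(\frac{\varphi}{\ell_1\cdots\ell_{k-1}}\prod_{i<j}\zeta(x_j-x_i)\Bigg),\qquad P_k=\{1\}_k\,.$$
We use the following results of Negu\c t \cite[Section 2]{Neg}, with $t_i=-s_i$: the elements $\{\varphi\}_k$ lie in $\cS$, and
\begin{equation}\label{negut}
[P_k,P_l]=0,\qquad\big[\{x_1+x_k\}_k,P_l\big]=-2l\kappa\,P_{k+l}\,.
\end{equation}
From the definitions, $P_i*P_{k-i}=\{\ell_i\}_k$. Commutativity gives $\{\ell_i\}_k=\{\ell_{k-i}\}_k$, so $\{x_i+x_{k+1-i}\}_k$ is independent of $i$. Therefore,
\begin{equation}\label{p1P}
\fp_1P_k=\frac k2\{x_1+x_k\}_k\,,\qquad[\fp_1P_k,P_l]=-\kappa kl\,P_{k+l}\,.
\end{equation}

\subsection{Fock space}
We make $\mathcal V$ an $\cS$-bimodule by the rules
$$g\cdot f=\Big(g\prod_ix_i\Big)*f,\qquad f\cdot g=f*\Big(g\prod_i(x_i+\hbar)\Big)\qquad(g\in\cS).$$
The sub-bimodule $\cB=\cS\cdot\mathbf e\cdot\cS$ is preserved by the $\fp_m$. The operators $b_k(f)=f\cdot P_k-P_k\cdot f$ commute, so we may define
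$$\beta:\cF\to\cB,\qquad\beta(a_{-k_1}\cdots a_{-k_n}v_\emptyset)=b_{k_1}\cdots b_{k_n}\mathbf e\,.$$
By construction,
\begin{equation}\label{rightP}
\beta(v)\cdot P_k=\beta(a_{-k}v)+P_k\cdot\beta(v).
\end{equation}

\begin{lem}\label{beta}
The function $\beta(\mathbf 1_d)$ is the constant $1$ in $d$ variables, and
\begin{equation}\label{p1beta}
\fp_1\beta(v)=\beta(\MM_0v)+\frac\hbar\kappa\sum_{k>0}k\,P_k\cdot\beta(a_kv).
\end{equation}
\end{lem}

\begin{proof}
Applying $b_1$ to the constant $1$ in $d-1$ variables gives the sum of the residues of $u\prod_{i=1}^d\zeta(x_i-u)$ at $u=x_i$ and $u=x_i+\hbar$. By expansion at infinity, the sum is $d\,s_1s_2$. The first claim follows.

For the second, let $\pi_i=x_1\cdots x_i(x_{i+1}+\hbar)\cdots(x_k+\hbar)$ for $0\leq i\leq k$. Since $x_{i+1}\pi_i=(x_{i+1}+\hbar)\pi_{i+1}$, we have
$$\sum_{i=1}^{k-1}\ell_i\pi_i=(x_k+\hbar)\pi_k-x_1\pi_0\,.$$
Consequently,
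\begin{align*}
\sum_{i=1}^{k-1}b_ib_{k-i}\mathbf e&=\sum_{i=1}^{k-1}\big\{\ell_i(\pi_0-2\pi_i+\pi_k)\big\}_k\\
&=\big\{(x_1+x_k-(k-1)\hbar)(\pi_0-\pi_k)-2k\hbar\,\pi_k\big\}_k\,.
\end{align*}
The polynomials $\pi_0$ and $\pi_k$ are symmetric, so \eqref{p1P} yields
$$\fp_1b_k\mathbf e=\frac k2\sum_{i=1}^{k-1}b_ib_{k-i}\mathbf e+\hbar\binom k2b_k\mathbf e+\hbar k^2P_k\cdot\mathbf e\,.$$
This is \eqref{p1beta} for $v=a_{-k}v_\emptyset$. The case $v=v_\emptyset$ is trivial. By \eqref{p1P},
$$[[\fp_1,b_k],b_l]=\kappa kl\,b_{k+l}\,,$$
which matches $[[\MM_0,a_{-k}],a_{-l}]=\kappa kl\,a_{-k-l}$. Left multiplication by $P_k$ commutes with every $b_l$, so the last term of \eqref{p1beta} has vanishing double commutators. Equation \eqref{p1beta} follows by induction on the number of creation operators in $v$.
\end{proof}

\subsection{Evaluation at a partition}\label{evaluation}
Elements of $\cB$ may have poles at the weights of a partition $\mu$. We evaluate them in a local ring instead.

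Label the variables by the boxes of $\mu$, and write $x_i=c_i+\xi_i$. Write $j\to i$ if $i-j$ is $(1,0)$ or $(0,1)$. A box is \emph{interior} if both its coordinates are positive. Let
$$\omega_{(0,0)}=\xi_{(0,0)},\qquad\omega_i=\prod_{j\to i}(\xi_i-\xi_j)\quad\text{for }i\neq(0,0),$$
$$\cO_\mu=\K[\xi_i]/(\omega_i)_{i\in\mu}\,,\qquad\Delta=\prod_{i\text{ interior}}(\xi_i-\xi_{i-(1,1)}).$$
Take a lexicographic order with $\xi_i>\xi_j$ whenever $j\to i$. The leading monomial of $\omega_i$ is $\xi_i^2$ for interior $i$ and $\xi_i$ otherwise. These are coprime, so the squarefree monomials in the interior variables form a basis of $\cO_\mu$. The leading monomial of $\Delta$ is one of them. Hence $\Delta$ is nonzero and has top degree in the graded local ring $\cO_\mu$. In particular, $\xi_i\Delta=0$.

An element $f$ of $\cS$ or $\cB$ is a sum of terms, each a polynomial times one factor $\zeta$ for every pair of variables. If $|f|=|\mu|$, then $\Delta f$ is regular at $x=c$ and has an image in $\cO_\mu$.

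\begin{prop}\label{free}
The following hold.
\begin{enumerate}
\item[(a)] $\fp_m\beta(v)\equiv\beta(\fp_mv)$ modulo $\cS_+\cdot\cB$.
\item[(b)] For $v\in\cF_{|\mu|}$, the image of $\Delta\,\beta(v)$ in $\cO_\mu$ is $v|_\mu\,\Delta$.
\item[(c)] The map $\cS\otimes\cF\to\cB$, $g\otimes v\mapsto g\cdot\beta(v)$, is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $e_n=\mathrm{ad}(\MM_0)^na_{-1}$. By \eqref{rightP} and \eqref{p1beta}, the map $\cF\to\cB/\cS_+\cdot\cB$ intertwines $e_n$ with right multiplication by $x^nP_1$. By (i) and (iii), $[\fp_m,e_n]=e_{m+n}$ on $\cF$. The right multiplications satisfy the same relation, and $\fp_m$ kills both $v_\emptyset$ and $\mathbf e$. Since $[e_1,a_{-k}]=k\kappa\,a_{-k-1}$, the $e_n$ generate $\cF$ from $v_\emptyset$. Part (a) follows.

(b) Consider a summand of $g\cdot f$ in which a nonempty set $I$ of boxes is assigned to $g$. Choose $i\in I$ with no predecessor in $I$. The summand contains the factor $x_i\prod_{j\to i}\zeta(x_j-x_i)$, which is divisible by $\omega_i$ at $x=c$. The other factors become regular after multiplication by $\Delta$. Hence $\Delta$ times the summand vanishes in $\cO_\mu$.

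By (a), the image of $\Delta\,\beta(\JJ_\lambda)$ is then killed by $\fp_m(x)-\sum_{i\in\lambda}c_i^m$ for all $m$. If $\lambda\neq\mu$, one of these elements is a unit, so the image is $0$. Together with $\beta(\mathbf 1_d)=1$, we obtain (b).

(c) The image of the map is preserved by $\fp_1$ and by right multiplication by $P_1$. Taking commutators, it is preserved by right multiplication by every $x^nP_1$. So the map is surjective.

Suppose $\sum_\lambda g_\lambda\cdot\beta(\JJ_\lambda)=0$ is a nontrivial homogeneous relation. Choose $\mu$ of largest size with $g_\mu\neq0$. Label $|\mu|$ of the variables by the boxes of $\mu$, and adjoin the remaining variables $x'$ to the field $\K$. Multiply by $\Delta$ and pass to $\cO_\mu\otimes\K(x')$. As above, every summand in which a box is assigned to $g_\lambda$ vanishes. Only terms with $|\lambda|=|\mu|$ remain, and by (b) their sum is a unit times $g_\mu(x')\Delta$. This is a contradiction.
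\end{proof}

\subsection{Tensor products}
From now on, scalars are extended by the parameters in use. By a \emph{module} we mean a right $\cS$-module $\cN$ with commuting operators $\fp_m$ satisfying the Leibniz rule
$$\fp_m(n\cdot g)=(\fp_mn)\cdot g+n\cdot(\fp_mg).$$
Then $\cN\otimes_\cS\cB$ is again a module. By Proposition \ref{free}(c), we identify it with $\cN\otimes\cF$ through $n\otimes v\mapsto n\otimes\beta(v)$.

Translating all the variables by a scalar $t$ is an automorphism of $\cS$ which fixes the $P_k$. Let $\cN[t]$ be the module on which $g(x)$ and $\fp_m(x)$ act as $g(x+t)$ and $\fp_m(x+t)$ act on $\cN$. Starting from $\cN()=\K$, on which $\cS_+$ and the $\fp_m$ act by $0$, define
$$\cN(u_0,\ldots,u_r)=\Big(\cN(u_1,\ldots,u_r)[-u_0]\otimes_\cS\cB\Big)[u_0].$$
The underlying space is $\cF^{\otimes(r+1)}$, with factors numbered $r,\ldots,0$ from left to right. Translation by $t$ adds $t$ to every $u_j$.

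\begin{prop}\label{action}
On $\cN(u_0,\ldots,u_r)$, the element $\ft_k$ acts as $\HH_k^{[0,r]}$.
\end{prop}

\begin{proof}
Both operators are polynomial in the $u_j$, which we may take to be indeterminates. By \eqref{rightP}, \eqref{p1beta}, and induction on $r$, the element $P_k$ acts as $\sum_ja^{(j)}_{-k}$ and $\fp_1$ acts as $\MM^{[0,r]}$. By Proposition \ref{free}(a), $\ft_k$ acts by a triangular operator. Its part with all fluxes $0$ is the sum over $j$ of $\ft_k(x+u_j)$ acting on the factor $j$.

By Lemmas \ref{expand} and \ref{lax} and equation \eqref{onesite}, the difference $X=\ft_k-\HH_k^{[0,r]}$ is triangular, has no part with all fluxes $0$, and commutes with $\MM^{[0,r]}$. If $X\neq0$, take a nonzero component with $\sum_c\phi_c$ minimal. It commutes with the first sum in \eqref{bigM}. But it changes the multidegree, and that sum has disjoint spectra in distinct multidegrees. Hence $X=0$.
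\end{proof}

\subsection{Traces}
Set $\epsilon=-s_3$ and $u_j=j\epsilon$. For $g\in\cS$, let $g^+=g(x+\epsilon)$. A \emph{trace} is a linear map $\tr$ from the degree $d$ part of $\cB$ to a space of power series in $z$ which satisfies
\begin{equation}\label{cyc}
\tr(g\cdot f)=z^{|g|}\tr(f\cdot g^+)\qquad(g\in\cS\text{ homogeneous},\ f\in\cB).
\end{equation}
We allow $s_3$ to be either an indeterminate or $0$.

For homogeneous operators $A_j$ on $\cF$, define
$$\cT(A_r\otimes\cdots\otimes A_0)=z^{\sum_jj\deg A_j}\,A_r\cdots A_0\,.$$
The exponent is the sum of the fluxes. If the total degree is $n$ and the input lies in $\cF_d$, the intermediate degrees are $d+n-\phi_c$. Thus $\cT$ extends linearly to triangular operators of degree $n$, and only the finitely many components with all $\phi_c\leq d+n$ contribute on $\cF_d$.

\begin{prop}\label{traces}
There is a degree preserving $\K[s_3]$-linear map
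$$\rho:\cB[s_3]\to\cF[s_3][[z]]$$
such that every trace satisfies $\tr=\tr\circ\beta\circ\rho$. For $\tau=\ft_{k_1}\cdots\ft_{k_m}$, the operator $\widehat\tau(v)=\rho(\tau\beta(v))$ is
\begin{equation}\label{hat}
\widehat\tau=\frac1{\kappa^m\prod_i(k_i+1)!}\sum_\Gamma\wt(\Gamma)\,z^{\phi_1+\cdots+\phi_l}\,\mathsf A(\Gamma),
\end{equation}
summed over connected configurations of type $(k_1,\ldots,k_m)$.
\end{prop}

\begin{proof}
Let $g\in\cS$ be homogeneous. By Proposition \ref{free}(c), we can write
$$\beta(v)\cdot g=\sum g'\cdot\beta(g''v),$$
with homogeneous $g'\in\cS$ and homogeneous operators $g''$ on $\cF$. The sum is finite on each $\cF_d$. Let $g_r$ be the action of $g$ on $\cN(0,\epsilon,\ldots,r\epsilon)$, and let $g_{-1}$ be the action on $\K$. Then $g_r=\sum((g')^+)_{r-1}\otimes g''$. So $g_r$ is triangular, and
$$\cT(g_r)=\sum z^{|g'|}\,\cT\big(((g')^+)_{r-1}\big)\,g''.$$
By \eqref{cyc}, a trace satisfies the parallel recursion
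$$\tr(\beta(v)\cdot g)=\sum z^{|g'|}\tr\big(\beta(g''v)\cdot(g')^+\big).$$
In both sums, either $g'$ is a scalar or the term is divisible by $z$. Induction on $r$ gives, modulo $z^{r+1}$,
$$\cT(g_{r+1})\equiv\cT(g_r),\qquad\tr(\beta(v)\cdot g)\equiv\tr\beta(\cT(g_r)v).$$
The first claim follows with
$$\rho(g\cdot\beta(v))=z^{|g|}\lim_{r\to\infty}\cT((g^+)_r)\,v\,.$$

Next, define an operator $\Theta_r(\tau)$ on $\cN(\epsilon,\ldots,r\epsilon)\otimes_\cS\cB$ by
$$n\otimes\beta(v)\mapsto n\otimes\tau\beta(v).$$
If $\tau\beta(v)=\sum\tau'\cdot\beta(\tau''v)$, then $\Theta_r(\tau)=\sum((\tau')^+)_{r-1}\otimes\tau''$. Hence
$$\widehat\tau=\lim_{r\to\infty}\cT(\Theta_r(\tau)).$$
The Leibniz rule and Proposition \ref{action} give
\begin{equation}\label{theta}
\Theta_r(\ft_k\tau)=\HH_k^{[0,r]}\,\Theta_r(\tau)-\Theta_r(\tau)\,\HH_k^{[1,r]},\qquad\Theta_r(1)=1.
\end{equation}
For a fixed interval, the $\HH_k$ commute by Proposition \ref{action}. Therefore
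$$\Theta_r(\tau)=\sum_{I\subset\{1,\ldots,m\}}(-1)^{|I|}\prod_{i\notin I}\HH_{k_i}^{[0,r]}\prod_{i\in I}\HH_{k_i}^{[1,r]}.$$
By Lemma \ref{expand}, this is a sum over all configurations with times at most $r$, where $I$ indexes the marked paths. The map $\cT$ sends each term to the corresponding term of \eqref{hat}.

It remains to discard the disconnected configurations. Fix a flux vector $\phi$, and let $c$ be the first index with $\phi_c=0$ (or $r+1$ if there is none). By Lemma \ref{expand} and induction with \eqref{theta}, the part of $\Theta_r(\tau)$ with $\phi_c=0$ is $1\otimes\Theta_{c-1}(\tau)$, because the two terms containing $\HH_k^{[c,r]}$ cancel. So the component of $\Theta_r(\tau)$ with flux $\phi$ is the sum over configurations with flux $\phi$ and all times less than $c$. These are exactly the connected configurations with flux $\phi$.
\end{proof}

A reduced configuration of a given type has bounded times. By Lemma \ref{expand} and the remark on intermediate degrees, only finitely many contribute on $\cF_d$, and their fluxes are at most $d$.

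\section{Localization formalism}

\subsection{Formula}
We identify a polynomial in the $\tau_k([0])$ with the corresponding polynomial $\tau$ in the $\ft_k$. Virtual localization on the cap \cite[Section 3]{stat} gives
\begin{equation}\label{loc}
\Zc_{d,\eta}(\tau)^\T=q^d\,\langle\mathsf S\,\mathsf W(\tau),\CC_\eta\rangle.
\end{equation}
Here $\mathsf W(\tau)$ is the class whose restriction to $\mu$ is the descendent vertex $q^{-d}\mathsf W^{\mathsf{Vert}}_\mu(\tau)$. The rubber operator $\mathsf S=1+O(z)$ solves the quantum differential equation \cite{lcdt,mpt}. For tangent weights $-s_1,-s_2$, the equation reads
\begin{equation}\label{qde}
s_3\,z\frac d{dz}\mathsf S=\MM(z)\,\mathsf S-\mathsf S\,\MM_0,\qquad
\MM(z)=\MM_0+\frac\hbar\kappa\sum_{k>0}k\nu_k\,a_{-k}a_k\,.
\end{equation}
The operator of \cite{hilb,lcdt} differs from $\MM(z)$ by the scalar $\hbar d/2$, which cancels in \eqref{qde}.

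The fixed points in the vertex are indexed by functions $h:\mu\to\Z_{\geq0}$ which are \emph{monotone}, meaning $h_j\leq h_i$ whenever $j\to i$. By \cite{vertex} and \cite[Section 2]{rat}, the function $h$ contributes $q^{|h|}\,e(-\mathsf V_h)\,\tau(c+\epsilon h)$ to $\mathsf W(\tau)|_\mu$, where $|h|=\sum h_i$ and
$$\mathsf V_h=\frac{U(F_h)-U(F_0)}{1-t_3},\qquad F_h=\sum_{(a,b)\in\mu}t_1^at_2^bt_3^{-h_{(a,b)}},$$
$$U(F)=F+\frac{\overline F}{t_1t_2}-F\overline F\,\frac{(1-t_1)(1-t_2)}{t_1t_2}\,.$$
The bar inverts the characters $t_i=e^{s_i}$.

Define $(y)_m$ for $m\in\Z$ by $(y)_0=1$ and $(y)_m=(y+m\epsilon)(y)_{m-1}$. It is the Euler class of $e^y(t_3^{-m}-1)/(1-t_3)$. For any $h\in\Z^\mu$, let
$$I_h(x)=\prod_i\frac1{(x_i)_{h_i}(-x_i-\hbar)_{-h_i}}\ \prod_{i\neq j}\frac{(x_{ij})_{h_{ij}}(x_{ij}-\hbar)_{h_{ij}}}{(x_{ij}-s_1)_{h_{ij}}(x_{ij}-s_2)_{h_{ij}}}\,,$$
with $x_{ij}=x_i-x_j$ and $h_{ij}=h_i-h_j$. The vertex then takes the form
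\begin{equation}\label{vert}
\mathsf W(\tau)|_\mu=\sum_{h\geq0\text{ monotone}}q^{|h|}\,I_h(c)\,\tau(c+\epsilon h).
\end{equation}

\subsection{The vertex as a trace}
We work over $\K(s_3)$. For $f\in\cB$ with $|f|=|\mu|$, let
$$\tr_\mu(f)=\sum_{h\in\Z^\mu}q^{|h|}\,\Delta\,I_h(x)\,f(x+\epsilon h),$$
where each term is taken in $\cO_\mu\otimes\K(s_3)$.

\begin{lem}\label{vtrace}
Every term is regular at $x=c$, and the terms with some $h_i<0$ vanish. The map $\tr_\mu$ is a trace. For a symmetric polynomial $\tau$,
$$\tr_\mu(\tau)=\mathsf W(\tau)|_\mu\,\Delta\,.$$
\end{lem}

\begin{proof}
Call a pair of boxes $(j,i)$ an \emph{edge} if $j\to i$, and a \emph{diagonal} if $i=j+(1,1)$. Call it \emph{descending} if $h_i<h_j$. A factor $y+m\epsilon$ with $m\neq0$ is a unit at $x=c$, and $(y)_m$ contains the factor $y^{-1}$ exactly when $m<0$. So, up to a unit,
\begin{equation}\label{order}
I_h=\xi_{(0,0)}^{[h_{(0,0)}<0]}\prod_{\text{descending edges}}(\xi_i-\xi_j)\prod_{\text{descending diagonals}}(\xi_i-\xi_j)^{-1}.
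\end{equation}
The poles of $f(x+\epsilon h)$ through $x=c$ are simple and come from diagonals with $h_i=h_j$. Hence $\Delta$ clears all poles. If some $h_i$ is negative, choose such a box $i$ whose predecessors $j$ all have $h_j\geq0$. Then $\omega_i$ divides the numerator of \eqref{order}, and the term vanishes.

It suffices to check \eqref{cyc} for $g$ in one variable. With $y=x+\epsilon h$,
\begin{align*}
(g\cdot f)(y)&=\sum_ig(y_i)\,y_i\,f(y\setminus y_i)\prod_{j\neq i}\zeta(y_j-y_i),\\
(f\cdot g^+)(y)&=\sum_ig(y_i+\epsilon)\,(y_i+\hbar)\,f(y\setminus y_i)\prod_{j\neq i}\zeta(y_i-y_j).
\end{align*}
The previous paragraph applies to each summand separately. Let $h'$ be obtained from $h$ by adding $1$ to $h_i$. By the definition of $I_h$,
$$\frac{I_{h'}}{I_h}=-\frac{y_i+\hbar}{y_i+\epsilon}\prod_{j\neq i}\frac{\zeta(y_i-y_j)}{\zeta(y_j-y_i-\epsilon)}\,.$$
So the summand $(h',i)$ of $\tr_\mu(g\cdot f)$ is $z$ times the summand $(h,i)$ of $\tr_\mu(f\cdot g^+)$. This proves \eqref{cyc}.

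Finally, let $f=\tau$ be a polynomial and let $h\geq0$. If $h$ is monotone, $I_h$ is a unit. Since $\xi_i\Delta=0$, the term equals $\Delta$ times the corresponding term of \eqref{vert}.

If $h$ is not monotone, we claim there are more descending edges than descending diagonals. A descending diagonal from $(a,b)$ forces a descending edge on the route through $(a+1,b)$, and another on the route through $(a,b+1)$. For distinct diagonals, the routes of the first kind share no edge. Every edge joins two adjacent lines $a-b=p$ and $a-b=p+1$. Take a descending edge with $p$ minimal. It cannot lie on the first route of a descending diagonal, since the second route would then contain a descending edge with smaller $p$. The claim follows. By \eqref{order}, $\Delta I_h$ vanishes at $x=c$ to order greater than $\deg\Delta$, so it is $0$ in $\cO_\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{cap}}
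By \eqref{rightP} and \eqref{cyc},
$$\tr_\mu(P_k\cdot\beta(v))=\nu_k\tr_\mu\beta(a_{-k}v).$$
Equation \eqref{p1beta} then gives $\tr_\mu(\fp_1\beta(v))=\tr_\mu\beta(\MM(z)v)$. On the other hand, $\fp_1(x+\epsilon h)=\sum x_i+\epsilon|h|$. Hence $\Psi=\tr_\mu\circ\beta$ satisfies
$$\Big(\epsilon\,z\frac d{dz}+\sum_ix_i\Big)\Psi=\Psi\,\MM(z).$$
By Proposition \ref{free}(b), the constant term of $\Psi(v)$ is $v|_\mu\Delta$. Since $\epsilon$ is transcendental over $\K$, a power series solution is determined by its constant term. By \eqref{qde} and $\xi_i\Delta=0$, the map $v\mapsto(\mathsf S^{-1}v)|_\mu\Delta$ is a solution with the same constant term. We conclude
\begin{equation}\label{fund}
\tr_\mu\beta(v)=(\mathsf S^{-1}v)|_\mu\,\Delta\,.
\end{equation}

Now Lemmas \ref{beta} and \ref{vtrace} and Proposition \ref{traces} yield
$$\mathsf W(\tau)|_\mu\,\Delta=\tr_\mu(\tau\beta(\mathbf 1_d))=\tr_\mu\beta(\widehat\tau\,\mathbf 1_d)=(\mathsf S^{-1}\widehat\tau\,\mathbf 1_d)|_\mu\,\Delta\,.$$
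As $\Delta\neq0$, we have $\mathsf W(\tau)=\mathsf S^{-1}\widehat\tau\,\mathbf 1_d$. The rubber operator cancels in \eqref{loc}, leaving
\begin{equation}\label{caphat}
\Zc_{d,\eta}(\tau)^\T=q^d\,\langle\widehat\tau\,\mathbf 1_d,\CC_\eta\rangle.
\end{equation}
Substituting \eqref{hat} completes the proof. \qed

\subsection{Proof of Theorem \ref{main}}
By \eqref{fund}, the maps $\tr_\mu\circ\beta$ with $|\mu|=d$ are jointly injective. Since $\tr_\mu=\tr_\mu\circ\beta\circ\rho$, the map $\rho$ is itself a trace. Its coefficients are polynomial in $s_3$, so we may set $s_3=0$.

Then $g^+=g$, and the Leibniz rule shows that $f\mapsto\rho(\ft_kf)$ is again a trace. Applying Proposition \ref{traces} to this trace gives $\rho(\ft_kf)=\widehat{\ft}_k\,\rho(f)$. Hence
$$\widehat{\ft_k\tau}=\widehat\ft_k\,\widehat\tau\qquad\text{at }s_3=0.$$
At $s_3=0$, equation \eqref{caphat} computes the $T$-equivariant cap. Moving one insertion onto a tube by the degeneration formula, we obtain
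$$\DD_k\,\widehat\tau\,\mathbf 1_d=\widehat{\ft_k\tau}\,\mathbf 1_d=\widehat\ft_k\,\widehat\tau\,\mathbf 1_d\,.$$
At $z=0$, the class $\widehat\tau\,\mathbf 1_d$ has restriction $\tau(c)$ at $\mu$. Symmetric polynomials separate the partitions of $d$, so the vectors $\widehat\tau\,\mathbf 1_d$ span $\cF_d[[z]]$ over $\K[[z]]$. Therefore $\DD_k=\widehat\ft_k|_{s_3=0}$.

A single marked path has $\phi_1=0$ and is not connected. So \eqref{hat} expresses $\widehat\ft_k$ as a sum over connected paths. At $s_3=0$, both $\wt(\Gamma)$ and $\mathsf A(\Gamma)$ depend only on the heights and on the relative order of the times. The sum over the connected paths with a given reduced path produces the factor
$$\sum_{\delta_1,\ldots,\delta_l\geq1}z^{\delta_1\phi_1+\cdots+\delta_l\phi_l}=\nu_{\phi_1}\cdots\nu_{\phi_l}\,.$$
The finiteness statement was noted after Proposition \ref{traces}. \qed

\section{Calculation of $\Zc_{d,(d)}(\tau_k(\pp))^T$}

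\subsection{Trees}\label{trees}
Let $s_3=0$. Write $\kappa\sum_k(k+1)!\,\DD_k\,u^{-k-2}$ as a sum over paths by Theorem \ref{main}, and let $\mathsf h$ be the series obtained by letting the $a_n$ commute. Reordering the $a_n$ produces only multiples of $\kappa$, so $\mathsf h$ is the normally ordered form modulo $\kappa$. Let
$$J=\sum_{n\neq0}a_nw^n,\qquad\mathsf R(w^n)=\frac n{1-z^n}\,w^n\quad(n\neq0),\qquad\mathsf R(1)=0.$$

\begin{prop}\label{tree}
The series $\mathsf h$ is the coefficient of $w^0$ in the unique solution $\sigma=O(u^{-1})$ of
\begin{equation}\label{sigma}
\sigma=-\log\Big(1-\frac{J+\hbar\,\mathsf R\sigma}u\Big).
\end{equation}
\end{prop}

\begin{proof}
Let the $a_n^{(j)}$ commute, and let all $u_j=0$. Define $\sigma_0,\ldots,\sigma_r$ order by order in $u^{-1}$ by
$$\sigma_j=-\log\Big(1-\frac{J_j+\hbar\varphi_j'}u\Big),\qquad\varphi_j=\sum_{i\leq j}\sigma_{i,+}-\sum_{i>j}\sigma_{i,-}\,.$$
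Let $\sigma_{j,0}$ be the coefficient of $w^0$ in $\sigma_j$. Then
$$\cL_j\,e^{\varphi_j}=u\,e^{-\sigma_{j,0}}\,e^{\varphi_{j-1}}.$$
The series $e^{\varphi_r}$ and $e^{\varphi_{-1}}$ are power series in $w$ and $w^{-1}$ respectively, both with constant term $1$. Hence $\log\GG^{[0,r]}=\sum_j\sigma_{j,0}$.

Iterating the equations expands $\sum_j\sigma_{j,0}$ as a sum over rooted trees whose vertices carry times. An edge from a parent of time $j$ to a child of time $i$ selects a mode $w^n$ of $\sigma_i$ and has weight $\hbar|n|$. It requires $i\leq j$ if $n>0$, and $i>j$ if $n<0$.

By \eqref{theta}, $\mathsf h$ is the limit of $\log\GG^{[0,r]}-\log\GG^{[1,r]}$ after the substitution $a_n^{(j)}=z^{-jn}a_n$. The difference selects the trees with least time $0$. The substitution gives each edge the factor $z^{n(j-i)}$. The differences $j-i$ can now be summed independently. For either sign of $n$, the edge weight becomes $\hbar n/(1-z^n)$. The result is the tree expansion of \eqref{sigma}.
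\end{proof}

The quantity $n/(1-z^n)$ equals $n(1+\nu_n)$ for $n>0$ and $|n|\nu_{|n|}$ for $n<0$. So every coefficient of $\mathsf h$ is a polynomial in $\hbar$ and the $\nu_n$ with nonnegative coefficients. Equation \eqref{sigma} is a periodic form of the transformation which generates the conserved quantities of the intermediate long wave equation \cite{SAK}.

\subsection{Proof of Theorem \ref{product}}
The operator $\mathsf A(\Gamma)$ of a reduced path kills $v_\emptyset$, so its normally ordered form has no constant term. Among the other normally ordered monomials $X$ of degree $0$, only $X=a_{-d}a_1^d$ has $\langle X\mathbf 1_d,\CC_{(d)}\rangle\neq0$, and the value is $-1$. Hence
$$s_1s_2\,q^{-d}\,\Zc_{d,(d)}(\tau_k(\pp))^T$$
is the coefficient of $a_{-d}a_1^d$ in the normally ordered form of $\kappa\DD_k$. Of the $k+2$ steps of a path, $d+1$ form the monomial. The others are either flat, contributing $\hbar$, or contracted in pairs, contributing $\kappa$. The first assertion follows.

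To find the coefficient modulo $\kappa$, set $J=w+t\,w^{-d}$ with $t^2=0$. By \eqref{sigma}, the series
$$\psi(w)=\exp\Big(\sum_{n\neq0}\frac{w^n}{1-z^n}\,\mathrm{Coeff}_{w^n}(\sigma)\Big)$$
satisfies
\begin{equation}\label{linear}
(u-\hbar\partial-J)\,\psi(w)=u\,e^{-\mathsf h}\,\psi(zw).
\end{equation}
Let $E_n=(1-z^n)u-n\hbar$, and define $\mathcal E(w^n)=E_nw^n-w^{n+1}$. At $t=0$, only positive powers of $w$ occur in $\sigma$. So we can write $\mathsf h=t\,\mathsf h_1$ and $\psi=\psi_0+t\,\psi_1$, and \eqref{linear} gives
$$\psi_0=\sum_{m\geq0}\frac{w^m}{E_1\cdots E_m}\,,\qquad\mathcal E\psi_1=w^{-d}\psi_0(w)-u\,\mathsf h_1\,\psi_0(zw).$$
Define a linear functional by
$$\lambda(w^n)=0\quad(n>0),\qquad\lambda(w^{-n})=\frac1{E_{-1}\cdots E_{-n}}\quad(n\geq0).$$
It applies to our series, since each coefficient in $u^{-1}$ is a Laurent polynomial in $w$. As $E_0=0$, we have $\lambda\circ\mathcal E=0$. Therefore $u\,\mathsf h_1=\lambda(w^{-d}\psi_0)$, which is the stated sum. \qed

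\subsection{Proof of Theorem \ref{next}}
Keep $J=w+t\,w^{-d}$, and set $u=1$ by homogeneity. Let $g=(1-J)^{-1}$ and $\chi=g\,\mathsf R\log g$. Expanding \eqref{sigma} in $\hbar$,
$$\sigma=\log g+\hbar\chi+\hbar^2\Big(g\,\mathsf R\chi+\frac12\chi^2\Big)+\cdots.$$
With $\bar\nu_a=1+\nu_a$, we have
$$g=\frac1{1-w}+\frac{t\,w^{-d}}{(1-w)^2}\,,\qquad
\mathsf R\log g=\sum_{a>0}\bar\nu_aw^a+t\Big(\sum_{b=1}^db\,\nu_bw^{-b}+O(w)\Big).$$
The coefficient of $t\,w^0$ in $\chi$ is
$$\sum_{a=1}^d\big((d+1-a)\bar\nu_a+a\nu_a\big)=\frac{d+1}2\sum_{a=1}^d\gamma_a\,,$$
which recovers \eqref{old}. The coefficient of $t\,w^0$ in $g\,\mathsf R\chi+\frac12\chi^2$ is
\begin{align*}
X_d={}&\sum_{a+b\leq d}(d+1-a-b)\,\bar\nu_a\Big(\frac{d+2-a-b}2\,\bar\nu_b+b\,\nu_b\Big)\\
&+\sum_{a\leq b\leq d}b\,\Big((d+1-b)\,\bar\nu_a\bar\nu_b+(b+1-a)\,\bar\nu_a\nu_b+a\,\nu_a\nu_b\Big).
\end{align*}
Substitute $\bar\nu_a=(\gamma_a+1)/2$ and $\nu_a=(\gamma_a-1)/2$. The terms linear in the $\gamma_a$ cancel: they are odd under $z\mapsto z^{-1}$, while $X_d$ is even by the functional equation \cite[Theorem 2]{stat}. The constant terms of the first sum cancel, and those of the second add up to $\frac14\sum_bb^2(d+1-b)$. After symmetrizing the first sum in $a$ and $b$, we find
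$$\frac{4X_d}{d+2}=\sum_{a\leq b\leq d}b\,\gamma_a\gamma_b+\sum_{a+b\leq d}\frac{d+1-a-b}2\,\gamma_a\gamma_b+\frac{d(d+1)^2}{12}\,.$$

By the first assertion of Theorem \ref{product},
$$s_1s_2\,q^{-d}\,\Zc_{d,(d)}(\tau_{d+1}(\pp))^T=\frac{\hbar^2X_d}{(d+2)!}+\kappa\,Y_d$$
with $Y_d$ independent of $s_1,s_2$. We compute $Y_d$ at $(s_1,s_2)=(1,-1)$. By \cite[Sections 4.2 and 4.3]{stat}, only the classical term survives there, and only hooks contribute to its localization. The hook with weights $-b,\ldots,a$, where $a+b=d-1$, enters $s_1s_2\langle\,\cdot\,,\CC_{(d)}\rangle$ with coefficient $(-1)^b\binom{d-1}a/(d\cdot d!)$. Summing over hooks,
$$\sum_ks_1s_2\,\langle\ft_k\mathbf 1_d,\CC_{(d)}\rangle\,y^{k+2}=\frac{(e^{y/2}-e^{-y/2})^d\,(e^{dy/2}-e^{-dy/2})}{d\cdot d!}\,.$$
The coefficient of $y^{d+3}$ is $Y_d=d(d+1)/(24\cdot d!)$. Since $\hbar^2+2\kappa=s_1^2+s_2^2$, the theorem follows. \qed

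\begin{thebibliography}{99}

\bibitem{AO} M.~Aganagic and A.~Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. \textbf{17} (2017), 565--600.

\bibitem{AS} J.~Ayers and A.~Smirnov, \emph{Capped vertex functions for $\mathrm{Hilb}^n(\C^2)$}, arXiv:2406.00498.

\bibitem{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa, and E.~Mukhin, \emph{Quantum toroidal $\mathfrak{gl}_1$ and Bethe ansatz}, J. Phys. A \textbf{48} (2015), 244001.

\bibitem{LS} W.-P.~Li and Z.~Shi, \emph{The canonical class and Chern character operators on Hilbert schemes of points}, arXiv:2610.14491.

\bibitem{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem{mpt} D.~Maulik, R.~Pandharipande, and R.~P.~Thomas, \emph{Curves on $K3$ surfaces and modular forms}, J. Topol. \textbf{3} (2010), 937--996.

\bibitem{Mi} R.~Mickler, \emph{Nazarov--Sklyanin Lax operators at higher level}, arXiv:2611.20373.

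\bibitem{Moz} S.~Mozgovoy, \emph{Integrals over Hilbert schemes and multiple $q$-zeta values}, arXiv:2611.16768.

\bibitem{NS} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.

\bibitem{Neg} A.~Negu\c t, \emph{Exts and the AGT relations}, Lett. Math. Phys. \textbf{106} (2016), 1265--1316. arXiv:1510.05482.

\bibitem{NW} A.~Negu\c t, \emph{The $q$-AGT-W relations via shuffle algebras}, Comm. Math. Phys. \textbf{358} (2018), 101--170.

\bibitem{hilb} A.~Okounkov and R.~Pandharipande, \emph{Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. \textbf{179} (2010), 523--557.

\bibitem{lcdt} A.~Okounkov and R.~Pandharipande, \emph{The local Donaldson--Thomas theory of curves}, Geom. Topol. \textbf{14} (2010), 1503--1567.

\bibitem{rat} R.~Pandharipande and A.~Pixton, \emph{Descendents on local curves: Rationality}, arXiv:1011.4050.

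\bibitem{stat} R.~Pandharipande and A.~Pixton, \emph{Descendents on local curves: Stationary theory}, arXiv:1109.1258.

\bibitem{toric} R.~Pandharipande and A.~Pixton, \emph{Descendent theory for stable pairs on toric 3-folds}, arXiv:1011.4054.

\bibitem{vertex} R.~Pandharipande and R.~P.~Thomas, \emph{The 3-fold vertex via stable pairs}, Geom. Topol. \textbf{13} (2009), 1835--1876.

\bibitem{SAK} J.~Satsuma, M.~J.~Ablowitz, and Y.~Kodama, \emph{On an internal wave equation describing a stratified fluid with finite depth}, Phys. Lett. A \textbf{73} (1979), 283--286.

\bibitem{SV} O.~Schiffmann and E.~Vasserot, \emph{Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$}, Publ. Math. IH\'ES \textbf{118} (2013), 213--342.

\bibitem{Sch} M.~Schimpf, \emph{Stable pairs on local curves and Bethe roots}, preprint, 2025.

\bibitem{Sm} A.~Smirnov, \emph{Rationality of capped descendent vertex in $K$-theory}, arXiv:1612.01048.

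\end{thebibliography}
\end{document}
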